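\documentclass{article}

\usepackage{amsmath, amssymb, latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{deff}{Definition}[section]

\def\HH{\mathbb{H}}
\def\R{\mathbb{R}}
\def\bX{\bar{X}}
\def\bg{\bar{g}}
\def\bLap{\bar{\Delta}}
\def\la{\langle}
\def\ra{\rangle}
\def\pf{\noindent{\em Proof: }}
\def\eop{\hfill$\Box$\medskip}

\begin{document}
\title{Ricci Curvature Rigidity of Hyperbolic Space\\ by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ricci curvature rigidity theorem of Bonini, Miao and Qing for weakly
asymptotically hyperbolic manifolds is given a short proof, valid in all
dimensions. The isometry with hyperbolic space is built directly from
eigenfunctions, using the Bochner formula and the maximum principle. No
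positive mass theorem, volume comparison or sharp Sobolev inequality is needed.
\end{abstract}

\section{Introduction}

The first characterizations of hyperbolic space by a lower curvature bound and
a condition at infinity were obtained with spinors, by Min-Oo \cite{MinOo} and
by Andersson and Dahl \cite{AD}; see also \cite{Wang}. In \cite{Qing}, Qing used
the positive mass theorem to remove the spin assumption for conformally compact
Einstein manifolds of dimension at most $7$. In \cite{BMQ}, Bonini, Miao and
Qing weakened the Einstein equation to a lower Ricci bound and a decay
condition. Their proof depends on the positive mass theorem through the
quasi-local results of \cite{Miao} and \cite{ShiTam}.

Two other methods have been found since. The first is volume comparison, used by
Shi and Tian \cite{ShiTian}, Dutta and Javaheri \cite{DJ}, and Li, Qing and Shi
\cite{LQS}. In its final form it gives rigidity in all dimensions under a decay
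condition on the scalar curvature. One derives a differential inequality at
infinity from a distance function, which requires dealing with the cut locus,
and then combines the Bishop--Gromov theorem with the sharp Sobolev inequality
of the sphere. Mazurowski, Wang, Yao and Zhou \cite{MWYZ} recently shortened
this argument, for Einstein $4$-manifolds, by working with distributions. The
second method compares the Yamabe invariant of the conformal infinity with those
of the compactification; see \cite{CLW}, \cite{Raulot} and \cite{WW}. In this
paper we show that the maximum principle can replace all of these tools.

\begin{thm} \label{main}
Let $(X^{n+1}, g)$, $n \geq 2$, be weakly asymptotically hyperbolic of order
$C^{3,\alpha}$, with $Ric(g) \geq -ng$ and with conformal infinity the round
sphere $(S^n, [h_0])$. Near $\partial X$ write
\begin{equation} \label{normal}
g = \frac{1}{\sinh^2 r} \, ( dr^2 + g_r ), \qquad g_0 = h_0,
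\end{equation}
where $r$ is the special defining function. If
\begin{equation} \label{decay}
Tr_{g_r} \Big( \frac{d}{dr} g_r \Big) = o(r) \quad \mbox{as } r \to 0,
\end{equation}
then $(X, g)$ is isometric to $\HH^{n+1}$.
\end{thm}

The main theorem of \cite{BMQ} has the same conclusion. It assumes in addition
that $n \leq 6$ and that the trace in (\ref{decay}) lies in the weighted
H\"older space $\Lambda^s_{0,\beta}(X)$ for some $s > 1$. Functions in that
space are $O(r^s)$, so Theorem \ref{main} contains it.

The idea of the proof is that the inclusion of the hyperboloid $\HH^{n+1}$ in
Minkowski space $\R^{n+1,1}$ satisfies $\Delta V = (n+1) V$. We solve this
equation on $X$ with the same behavior at infinity. The Bochner formula gives a
sharp gradient bound for $\la a, V \ra$, for every vector $a \in \R^{n+1,1}$.
Taking $a = V(p)$ shows that $-\la V, V \ra \geq 1$, and taking $a \perp V(p)$
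shows that $-\la V, V \ra$ is subharmonic. Since this function tends to $1$ at
infinity, it is constant, and $V$ turns out to be the required isometry.

Eigenfunctions of this kind, and the Bochner inequality for them, come from Lee
\cite{Lee}. A single positive one is used in \cite{Qing} and \cite{BMQ}, and the
full family appears in the study of mass by Huang, Jang and Martin \cite{HJM}.
Extending the coordinate functions of a model space and applying a Bochner
formula is also the method of Bartnik \cite{Bartnik} for asymptotically flat
manifolds, and of Hang and Wang \cite{HW} and Miao and Wang \cite{MW} for
compact manifolds with boundary. To our knowledge, the new step is the argument
with $\la V, V \ra$.

Section 2 fixes notation and records some formulas near infinity. Section 3
proves two standard facts about eigenfunctions. In Section 4 we construct $V$,
prove Theorem \ref{main}, and finish with an example and a corollary.

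\section{Weakly Asymptotically Hyperbolic Metrics}

Let $\bX$ be a smooth compact connected $(n+1)$-manifold with interior $X$ and
boundary $M$. Let $t$ be a smooth defining function, so that $t > 0$ on $X$,
while $t = 0$ and $dt \neq 0$ on $M$.

\begin{deff}
A smooth metric $g$ on $X$ is {\em weakly asymptotically hyperbolic of order}
$C^{3,\alpha}$ if $t^2 g$ extends to a $C^{3,\alpha}$ metric on $\bX$ and
$|dt|_{t^2 g} = 1$ on $M$. Its {\em conformal infinity} is $M$ with the
conformal class of $t^2 g|_{TM}$.
\end{deff}

Such a metric is complete. From now on $g$ is as in Theorem \ref{main}, and $M$
is identified with the unit sphere $S^n \subset \R^{n+1}$. The function $r$ in
(\ref{normal}) is given by $s = 2 \tanh (r/2)$, where $s$ is the geodesic
defining function of $h_0$ (\cite[Lemma 5.2]{GL}, \cite[Lemma 5.1]{Lee}). We
extend $r$ to be positive on $X$ and put
$$
\rho = \sinh r, \qquad \bg = \rho^2 g .
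$$
All we use about these objects is that $r$ and $\bg$ are $C^2$ on $\bX$, that
$|dr|_{\bg} = 1$ near $M$, and that $\bg|_{TM} = h_0$. We write $\partial_r$ for
the $\bg$-gradient of $r$, which is a $C^1$ vector field, and $\bLap$ for the
Laplacian of $\bg$. Unmarked Laplacians and norms of differentials refer to $g$.
The symbols $o$ and $O$ describe uniform behavior as $r \to 0$. Since
$\bLap r = \frac12 Tr_{g_r} (\frac{d}{dr} g_r)$, condition (\ref{decay}) says
that $\bLap r = o(\rho)$.

Let $L = \Delta - (n+1)$. Near $M$ we have
$\Delta = \rho^2 \bLap - (n-1) \rho \cosh r \, \partial_r$, and hence
$$
\Delta \rho^k = k \rho^k \big[ (k-n) \cosh^2 r + \rho^2
+ \rho \cosh r \, \bLap r \big] .
$$
From this and the product rule, for every $f \in C^2(\bX)$,
\begin{align}
L \rho^k &= \big[ (k+1)(k-n-1) + o(1) \big] \rho^k , \label{power} \\
L (f/\rho) &= \rho \, ( \bLap f + n f )
- \cosh r \, \big[ (n+1) \partial_r f + f \bLap r \big] , \label{Lf} \\
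|d (f/\rho)|^2 - (f/\rho)^2 &= |df|^2_{\bg} + f^2
- 2 f \coth r \, \partial_r f . \label{df}
\end{align}

We also fix an extension $y \in C^2(\bX, \R^{n+1})$ of the inclusion
$x : S^n \to \R^{n+1}$ such that $\partial_r y = \partial_r^2 y = 0$ on $M$. If
the product structure in (\ref{normal}) is $C^2$, we may take $y$ independent of
$r$. In general, write $\partial_r = A \partial_t + B$ in a smooth collar
$M \times [0, \epsilon)$, where $A > 0$, $B$ is tangent to the slices, and both
are $C^1$. The two conditions then prescribe $\partial_t y|_M \in C^1(M)$ and
$\partial_t^2 y|_M \in C^0(M)$. By Whitney's extension theorem (see
\cite[\S 1.3]{Hormander}), any data $\partial_t^j y|_M \in C^{2-j}(M)$,
$j = 0, 1, 2$, are attained by a $C^2$ function, so $y$ exists.

On $M$ we have $\bLap y = \Delta_{h_0} x = -nx$. Together with two integrations
of $\partial_r^2 y = o(1)$ along the flow lines of $\partial_r$, this gives
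\begin{equation} \label{y}
\bLap y + n y = o(1), \qquad \partial_r y = o(\rho), \qquad
|y|^2 = 1 + o(\rho^2) .
\end{equation}

\section{Analytic and Geometric Preliminaries}

The first lemma corrects an approximate eigenfunction to an exact one. It is a
variant of results in \cite{GL} and \cite{Lee}, proved with the usual barriers.

\begin{lma} \label{solve}
If $\phi \in C^2(X)$ and $L \phi = o(\rho)$, then there is a smooth function $u$
on $X$ with $Lu = 0$ and $|u - \phi| + |d(u - \phi)| = o(\rho)$.
\end{lma}

\pf Exhaust $X$ by smooth compact domains $\Omega_j$, and solve $L u_j = 0$ in
$\Omega_j$ with $u_j = \phi$ on $\partial \Omega_j$. By the maximum principle,
$|u_j - \phi| \leq K := \sup_X |L \phi|$. So a subsequence converges locally
smoothly to a solution $u$ of $Lu = 0$. Put $w = u - \phi$.

Let $\delta > 0$. By (\ref{power}) and $n \geq 2$, there is $\epsilon > 0$ such
that $L \rho \leq -\rho$, $L \rho^2 \leq 0$ and $|L \phi| \leq \delta \rho$ on
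$\{ \rho \leq \epsilon \}$. The function
$b = \delta \rho + K \epsilon^{-2} \rho^2$ satisfies $L b \leq -|L \phi|$ in
$\Omega_j \cap \{ \rho < \epsilon \}$, and $b \geq |u_j - \phi|$ on the boundary
of this set. Hence $|u_j - \phi| \leq b$ in the set, and in the limit
$|w| \leq b$ on $\{ \rho < \epsilon \}$. As $\delta$ is arbitrary,
$w = o(\rho)$.

For $p$ near $M$, let $B_p$ be the ball of radius $c \rho(p)$ about $p$ in one
of finitely many boundary charts, with $c > 0$ small and fixed. On $B_p$ the
function $\rho$ is comparable to $\rho(p)$. After $B_p$ is rescaled to unit
size, the coefficients of $g$ and $g^{-1}$ are bounded in $C^1$ independently of
$p$. The interior gradient estimate (\cite[Theorem 9.11]{GT} and the embedding
$W^{2,q} \subset C^1$ for $q > n+1$) now gives
$|dw|(p) \leq C \sup_{B_p} ( |w| + |Lw| ) = o(\rho(p))$. \eop

The second lemma is Lee's observation \cite[Proposition 4.2]{Lee}. It is the
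only place where the curvature bound is used.

\begin{lma} \label{bochner}
If $Lu = 0$, then $|du|^2 - u^2$ is subharmonic.
\end{lma}

\pf The Bochner formula and $\Delta u = (n+1) u$ give
$$
\tfrac12 \Delta ( |du|^2 - u^2 )
= | Hess \, u - u g |^2 + ( Ric + n g ) ( \nabla u, \nabla u ) \geq 0 .
$$
\eop

\section{Proof of the Main Theorem}

For $a = (a_0, a')$ and $b = (b_0, b')$ in $\R^{n+1,1} = \R \times \R^{n+1}$,
let $\la a, b \ra = -a_0 b_0 + a' \cdot b'$. We regard $\HH^{n+1}$ as the
hyperboloid $\{ \la a, a \ra = -1, \ a_0 > 0 \}$. For a map $V$ into
$\R^{n+1,1}$ we write $V_a = \la a, V \ra$.

\begin{lma} \label{map}
There is a smooth map $V : X \to \R^{n+1,1}$ such that $\Delta V = (n+1) V$,
$\la V, V \ra \to -1$ at $M$, and
\begin{equation} \label{key}
|d V_a|^2 \leq V_a^2 + \la a, a \ra \quad \mbox{on } X,
\mbox{ for every } a \in \R^{n+1,1} .
\end{equation}
\end{lma}

\pf Consider $\Phi = \rho^{-1} ( \cosh r, \, y )$. When $g_r = h_0$ and $y$ is
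independent of $r$, this is the hyperboloid in polar coordinates. By (\ref{Lf}),
(\ref{y}) and (\ref{decay}),
$$
L ( \rho^{-1} \cosh r ) = - \bLap r = o(\rho), \qquad
L ( \rho^{-1} y ) = o(\rho) .
$$
Applying Lemma \ref{solve} to each component, we obtain $V$ with $LV = 0$ such
that $V - \Phi$ and its differential are $o(\rho)$. Since $\Phi$ and $d\Phi$ are
$O(\rho^{-1})$,
$$
\la V, V \ra = \la \Phi, \Phi \ra + o(1), \qquad
|dV_a|^2 - V_a^2 = |d \Phi_a|^2 - \Phi_a^2 + o(1)
$$
for each fixed $a$. By (\ref{y}),
$\la \Phi, \Phi \ra = \rho^{-2} ( |y|^2 - \cosh^2 r ) \to -1$.

Next, $\Phi_a = f/\rho$, where $f = z - a_0 \cosh r$ and $z = a' \cdot y$. Here
$\partial_r f = -a_0 \rho + o(\rho)$. On $M$ the function $z$ is the restriction
of a linear function to the sphere, so $|dz|^2_{h_0} + z^2 = |a'|^2$. By
(\ref{df}), $|d \Phi_a|^2 - \Phi_a^2$ therefore extends continuously to $M$ with
the value
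$$
|dz|^2_{h_0} + (z - a_0)^2 + 2 a_0 (z - a_0) = |a'|^2 - a_0^2 = \la a, a \ra .
$$
Thus $|dV_a|^2 - V_a^2$ tends to $\la a, a \ra$ at $M$. It is subharmonic by
Lemma \ref{bochner}, and the maximum principle gives (\ref{key}). \eop

Inequality (\ref{key}) holds for all points and all vectors, so we are free to
choose the vector after the point.

\medskip
\noindent{\em Proof of Theorem \ref{main}: } Let $Q = - \la V, V \ra$ and
$p \in X$. Taking $a = V(p)$ in (\ref{key}) and evaluating at $p$, we get
$$
0 \leq Q(p)^2 - Q(p) .
$$
So $Q$ takes no value in $(0,1)$. Since $X$ is connected and $Q \to 1$ at $M$,
it follows that $Q \geq 1$ on $X$.

In particular $V(p)$ is timelike. Choose an orthonormal basis
$e_0, \ldots, e_{n+1}$ of $\R^{n+1,1}$ with $e_0$ parallel to $V(p)$, and put
$v_i = \la e_i, V \ra$, so that $Q = v_0^2 - \sum_{i \geq 1} v_i^2$. For
$i \geq 1$ we have $v_i(p) = 0$, and hence $|dv_i|(p) \leq 1$ by (\ref{key}).
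Since $\Delta v_i = (n+1) v_i$ for all $i$, at $p$ we have
\begin{equation} \label{Q}
\tfrac12 \Delta Q = (n+1)(Q - 1) + |dv_0|^2
+ \sum_{i=1}^{n+1} \big( 1 - |dv_i|^2 \big) ,
\end{equation}
and every term on the right is nonnegative. As $p$ is arbitrary, $Q$ is
subharmonic, so $Q \leq 1$ by the maximum principle. Therefore $Q \equiv 1$.
Replacing $V$ by $-V$ if necessary, we see that $V$ maps $X$ into $\HH^{n+1}$.

Now every term in (\ref{Q}) vanishes, so the vector
$\nabla v_1 (p) = (dV_p)^* e_1$ has length one. Here $e_1$ can be any unit
vector in $V(p)^\perp = T_{V(p)} \HH^{n+1}$. Thus the adjoint of $dV_p$
preserves lengths, and since the dimensions agree, $dV_p$ is a linear isometry.
So $V : X \to \HH^{n+1}$ is a local isometry. Because $X$ is complete, $V$ is a
covering map, and because $\HH^{n+1}$ is simply connected, $V$ is an isometry.
\eop

\begin{rmk}
{\em One cannot replace $o(r)$ by $O(r)$ in (\ref{decay}). Let
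$k : [0, \infty) \to [0,1]$ be smooth, equal to $1$ outside a compact subset of
$(0, \infty)$, and not identically $1$. Solve $F'' = kF$ with $F(0) = 0$ and
$F'(0) = 1$, and let $g = d\tau^2 + F(\tau)^2 h_0$ on $\R^{n+1}$. Since
$(F'^2 - F^2)' = 2 (k-1) F F' \leq 0$, we have $F'^2 \leq 1 + F^2$. So all
sectional curvatures are at least $-1$, and the radial ones, which equal $-k$,
are not identically $-1$. For large $\tau$ we have
$F = c_1 e^\tau + c_2 e^{-\tau}$ with $c_1 > 0$. The substitution
$\tanh (r/2) = e^{-\tau} / (2 c_1)$ gives (\ref{normal}) with
$g_r = ( \cosh^2 \frac r2 + 4 c_1 c_2 \sinh^2 \frac r2 )^2 h_0$, and the trace
in (\ref{decay}) is $O(r)$.}
\end{rmk}

Finally, we note two classes of metrics for which (\ref{decay}) is automatic.
The asymptotically hyperbolic metrics of Wang \cite{Wang} satisfy
$\frac{d}{dr} g_r = O(r^n)$ by definition, which suffices since $n \geq 2$. If
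instead $g$ is Einstein, write $\tilde g = s^2 g = ds^2 + \tilde g_s$. It is
shown in the proof of \cite[Lemma 5.2]{Lee} that
$\Delta_{\tilde g} s = - s R(\tilde g) / (2n)$ near $M$, and that
$R(\tilde g) = \frac{n}{n-1} R(h_0) = n^2$ on $M$. Hence
$Tr_{\tilde g_s} ( \frac{d}{ds} \tilde g_s ) = -ns + o(s)$, which is
(\ref{decay}) because $g_r = (1 - s^2/4)^{-2} \tilde g_s$. We thus recover the
following known result (compare \cite{Qing}, \cite{BMQ} and \cite{LQS}).

\begin{corol}
Let $(X^{n+1}, g)$, $n \geq 2$, be weakly asymptotically hyperbolic of order
$C^{3,\alpha}$ with round conformal infinity. Suppose either that
$Ric(g) = -ng$, or that $Ric(g) \geq -ng$ and $g$ is asymptotically hyperbolic
in the sense of \cite{Wang}. Then $(X,g)$ is isometric to $\HH^{n+1}$.
\end{corol}

\end{document}
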